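\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\fg{\mathfrak g}
\newcommand\cA{\mathcal A}
\newcommand\cV{\mathcal V}
\newcommand\cT{\mathcal T}
\newcommand\BZ{\mathbb Z}
\newcommand\BQ{\mathbb Q}
\newcommand\zx{\BZ[\xi]}
\newcommand\Uv{\mathbf U_v}
\newcommand\UA{\mathbf U_{\!\cA}}
\newcommand\AV{{}_{\cA}V}
\newcommand\sn{\operatorname{sign}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title{Almost integral TQFTs from an integral projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Le proved that every simple Lie algebra gives almost integral TQFTs at
roots of unity of prime order. We give a short proof of their theorem, in which an
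explicit central element shows that the projector onto the trivial summand has no
denominator.
\end{abstract}

\maketitle

\section{Introduction}

The quantum invariants of 3-manifolds, predicted by Witten and constructed by
Reshetikhin and Turaev \cite{RT}, are defined as quotients of cyclotomic integers.
At a root of unity $\xi$ of odd prime order, the projective invariants turn out to
be integers themselves. For $sl_2$ this was discovered by Murakami \cite{Mu} for
rational homology spheres, and Masbaum and Roberts \cite{MR} gave a short proof for
all 3-manifolds. Their method was carried to higher rank, in classical types, by
Masbaum and Wenzl \cite{MW} and by Takata and Yokota \cite{TY}. Le \cite{L} treated
all simple Lie algebras by a different, perturbative, method.

Gilmer \cite{G} called a TQFT $(\cT,\tau)$ \emph{almost $D$-integral}, for a Dedekind
domain $D$, if one constant multiplies $\tau(M)$ into $D$ for all closed connected
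cobordisms $M$. These cobordisms may contain colored ribbon graphs with coupons.
Chen and Le \cite{CL} proved that every simple Lie algebra gives such TQFTs. They
use the Kontsevich integral, its comparison with quantum group invariants, and
Harish-Chandra theory to bound the degrees of certain polynomials in the colors.
They then apply a lemma of \cite{L} on sums of polynomials over the alcove.

In this paper we prove their theorem (Theorem~\ref{main}), under the same
hypotheses, without any of these tools. The topological part of the argument is due
to Masbaum and Roberts. The manifold $M\#(-M)$ has a surgery link half of which is a
0-framed unlink. Each component of the unlink cancels the normalizing factors of two
components, and leaves behind the projector onto the trivial summand. If that
projector is integral, then so is the invariant of $M\#(-M)$, and one can take a
square root because the prime $(\xi-1)$ is self-conjugate.

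The difficulty lies in the projector. Earlier uses of this method obtain its
integrality from a detailed knowledge of the category, such as explicit idempotents
in skein theory. Chen \cite{C} constructed integral semisimple categories from
canonical bases, but not in types $E_8$, $F_4$ and $G_2$. We instead write the
projector down. It is a central element, defined for a generic parameter $v$,
divided by a power of $v-1$. The division can be performed because $\fg$-modules are
completely reducible. This step (Lemmas~\ref{divide} and~\ref{projector}) is the new
part of the proof. It takes about a page and is the same for all $\fg$.

Section~\ref{pre} fixes notation and lists the standard facts that we use.
Section~\ref{results} describes the TQFT and states the theorem.
Section~\ref{proofs} contains the proof.

\section{Preliminaries}\label{pre}

\subsection{Lie algebras and the alcove}

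Let $\fg$ be a simple complex Lie algebra with Cartan matrix $(a_{ij})$ and simple
roots $\alpha_1,\dots,\alpha_\ell$. Normalize the invariant form by
$(\alpha_i|\alpha_j)=d_ia_{ij}$, with $d_i=1$ for short roots, and put $d=\max d_i$.
We write $X$ and $Y$ for the weight and root lattices, $Y_+$ for the dominant
elements of $Y$, $W$ for the Weyl group and $w_0$ for its longest element. Note that
$(X|Y)\subset\BZ$. As usual $\rho$ is the half-sum of the positive roots, $\alpha_0$
is the highest short root and $h^\vee$ is the dual Coxeter number.

Throughout, $r\ge dh^\vee$ is an odd prime not dividing $\det(a_{ij})$, and $\xi$ is
a primitive $r$-th root of unity. A bar denotes the automorphism $v\mapsto v^{-1}$
of $\cA=\BZ[v^{\pm1}]$, or $\xi\mapsto\xi^{-1}$ of $\BQ(\xi)$. Recall that $\xi-1$ is
prime in $\zx$, that it is associate to its conjugate, and that
$r=\prod_{j=1}^{r-1}(1-\xi^j)$ is a unit times $(\xi-1)^{r-1}$.

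The closure of the alcove $\{x: (x|\alpha_i)>0\text{ for }1\le i\le\ell,\
(x|\alpha_0)<r\}$ is a fundamental domain for $W_r=W\ltimes rY$. Interior points
have trivial stabilizer, and every boundary point is fixed by a reflection
\cite[Chapter~4]{H}. The points of $\rho+Y$ in the open alcove form the set
$\rho+I$, where
\[
I=\{\lambda\in Y_+ : (\lambda+\rho|\alpha_0)<r\}.
\]
The set $I$ contains $0$ and is stable under $-w_0$. It is called $C_k\cap Y$
in \cite{CL}.

\begin{lemma}\label{alcove}
Let $\lambda\in I$ and $w\in W$. If $r$ divides $(w(\lambda+\rho)-\rho\,|\,\alpha_i)$
for $i=1,\dots,\ell$, then $\lambda=0$ and $w=1$.
\end{lemma}

\begin{proof}
Since $r>d$, the prime $r$ does not divide $\det(d_ia_{ij})$, so the form is
nondegenerate on $Y/rY$. Hence the element $w(\lambda+\rho)-\rho$ of $Y$ lies in
$rY$. Thus an element of $W_r$ with linear part $w$ takes $\lambda+\rho$ to $\rho$.
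Both points are in the open alcove, so this element is the identity.
\end{proof}

\subsection{Quantum groups}\label{qg}

Our conventions are those of \cite{CL}, and the facts recalled here are standard
\cite{Lu,T}. The quantum group $\Uv$ is generated over $\BQ(v)$ by
$E_i,F_i,K_i^{\pm1}$, where $K_i$ acts on a vector of weight $\nu$ by
$v^{(\alpha_i|\nu)}$, and
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i .
\]
Finite-dimensional $\Uv$-modules of type 1 are completely reducible. The simple
module $V_\lambda$ has the same character $\ch_\lambda$ as the simple $\fg$-module
of highest weight $\lambda$. A weight vector is \emph{singular} if all $E_i$ kill it.

Let $\UA$ be Lusztig's form with divided powers, and let $\AV_\lambda\subset
V_\lambda$ be the $\UA$-submodule generated by a highest weight vector. It has an
$\cA$-basis of weight vectors, and it is also generated by a lowest weight vector
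\cite[21.1.2]{Lu}.

Call a $\UA$-module \emph{admissible} if it has a finite $\cA$-basis of weight
vectors with weights in $Y$. The admissible modules form a ribbon category, as do
their specializations at $v=\xi$. On vectors $x\in V$, $y\in V'$ of weights
$\nu,\nu'$, the braiding has the form
\begin{equation}\label{braiding}
c_{V,V'}(x\otimes y)=v^{(\nu|\nu')}\,y\otimes x+\sum_s v^{n_s}\,b_sy\otimes a_sx .
\end{equation}
Here the $n_s$ are integers, $a_s\in\UA^+$ strictly raises weights and $b_s\in\UA^-$
strictly lowers them. The twist on $V_\lambda$ is $v^{(\lambda|\lambda+2\rho)}$, and
the quantum trace is $\tr_q(f)=\tr(K_{2\rho}f)$. The invariant $J$ of a colored
ribbon graph in $S^3$ is computed from a blackboard-framed diagram. One composes
braidings, colors of coupons, evaluations and coevaluations, and inserts
$K_{2\rho}^{\pm1}$ at the cups and caps of one of the two orientations.

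\subsection{Encircling operators}\label{encircle}

For $\mu\in Y_+$, a 0-framed circle colored by $\AV_\mu$ around a strand colored by
$V$ gives the endomorphism
\[
z_\mu=(\mathrm{id}_V\otimes\tr_q)\bigl(c_{\AV_\mu,V}\circ c_{V,\AV_\mu}\bigr)
\]
of $V$. It is natural in $V$, both over $\cA$ and at $v=\xi$. These operators are
the well-known central elements of \cite{D}. The characters $\ch_\mu$, $\mu\in Y_+$,
form an $\cA$-basis of $\cA[Y]^W$. So we can define $z_\chi$ for all
$\chi\in\cA[Y]^W$ by linearity, starting from $z_{\ch_\mu}=z_\mu$.

For $\chi=\sum_\beta m_\beta e^\beta\in\cA[Y]$ and $\nu\in X$, write
$\chi\langle\nu\rangle=\sum_\beta m_\beta v^{2(\beta|\nu)}\in\cA$. Then
\begin{equation}\label{eigen}
z_\chi(x)=\chi\langle\lambda+\rho\rangle\,x
\qquad\text{if $\chi\in\cA[Y]^W$ and $x$ is singular of weight $\lambda$.}
\end{equation}
Indeed, let $y\in\AV_\mu$ have weight $\beta$. By \eqref{braiding}, the double
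braiding sends $x\otimes y$ to $v^{2(\beta|\lambda)}x\otimes y$ plus terms whose
second factor has weight higher than $\beta$. Those terms do not contribute to the
trace, and $K_{2\rho}$ contributes $v^{2(\beta|\rho)}$.

\section{The main result}\label{results}

\subsection{The categories}

We keep the numbering of \cite{CL}. Start with the modules $\AV_\lambda$,
$\lambda\in I$, and their duals, and form tensor products, direct sums and direct
summands. This gives a ribbon category $\cV_1$ over $\cA$. Setting $v=\xi$ and
adding direct summands gives $\cV_2$ over $\zx$. Extending scalars and again adding
direct summands gives $\cV_3$ over $\BQ(\xi)$. In each case the morphisms are all
module maps. Finally, $\cV_4$ is the quotient of $\cV_3$ by the negligible
morphisms. A \emph{color} $\lambda\in I$ will mean the image of $\AV_\lambda$ in any
of these categories. Observe that:
\begin{itemize}
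\item every object of $\cV_2$ is a direct summand of $V\otimes_\cA\zx$ for some
admissible $V$;
\item the invariant $J$ of a $\cV_2$-colored ribbon graph in $S^3$ lies in $\zx$,
and depends only on the images of the colors in $\cV_4$.
\end{itemize}

The construction of the TQFT rests on the fact that $\cV_4$ is a modular category
with simple objects indexed by $I$; see \cite{K} and \cite[Theorem~3.3]{L}. In
particular, the identity of any object of $\cV_4$ is a finite sum of morphisms that
factor through colors $\lambda\in I$. Let
$D_\mu=\ch_\mu\langle\rho\rangle|_{v=\xi}$ be the quantum dimension of $\mu\in I$,
and put
\[
F_\pm=\sum_{\mu\in I}D_\mu^2\,\xi^{\pm(\mu|\mu+2\rho)}\in\zx .
\]
Choose $\eta$ with $\eta^2=F_+F_-$, and let $\kappa=F_-/\eta=\eta/F_+$. As in every
modular category \cite[Section~3.1]{BK}, we have $\eta\ne0$ and
\begin{equation}\label{killing}
\sum_{\mu\in I}D_\mu z_\mu\quad\text{acts on the color $\lambda\in I$ by the scalar }
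\eta^2\delta_{\lambda,0}.
\end{equation}
The case $\lambda=0$ says that $\eta^2=\sum_{\mu\in I}D_\mu^2$.

\subsection{The TQFT}

The TQFT $(\cT,\tau)$ of Chen and Le is Turaev's TQFT of $\cV_4$
\cite[IV.9]{T}, restricted to extended surfaces and cobordisms whose bands, annuli
and coupons are colored in $\cV_2$. Let $\zeta$ be a root of unity of order $r$ if
either
\begin{itemize}
\item $\ell$ is even and $\sn(w_0)=1$, or
\item $\ell$ is odd and $\sn(w_0)\,r\equiv1\pmod 4$,
\end{itemize}
and of order $4r$ otherwise.

\begin{thm}[{\cite{CL}}]\label{main}
Let $\fg$ be a simple complex Lie algebra and let $r\ge dh^\vee$ be an odd prime not
dividing $\det(a_{ij})$. Then $\eta\,\tau(M)\in\BZ[\zeta]$ for every closed
connected $\cV_2$-extended cobordism $M$. Thus $(\cT,\tau)$ is almost
$\BZ[\zeta]$-integral.
\end{thm}

\subsection{The surgery formula}

A closed connected $\cV_2$-extended cobordism consists of a closed connected
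oriented 3-manifold $M$, a $\cV_2$-colored ribbon graph $\Omega\subset M$ and an
integer weight $a$. Present $M$ by surgery on a framed link $L\subset S^3$ with $m$
components and signature $\sigma(L)$, and move $\Omega$ into the complement of $L$.
Put
\[
F_{(L,\Omega)}=\sum_{\mu\in I^m}D_{\mu_1}\cdots D_{\mu_m}\,J\bigl(L(\mu)\cup\Omega\bigr)\in\zx,
\]
where $L(\mu)$ has color $\mu_i$ on its $i$-th component. By \cite[II.2 and IV.9]{T},
\begin{equation}\label{tau}
\eta\,\tau(M,\Omega,a)=F_{(L,\Omega)}\,\eta^{-m}\,\kappa^{\sigma(L)+a}.
\end{equation}
In particular, the right-hand side does not depend on the surgery presentation or on
the orientation of $L$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

The theorem follows from the next proposition, which is proved in
Section~\ref{propproof}, and from a standard evaluation of the constants.

\begin{prop}\label{divisible}
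Let $L\subset S^3$ be a framed link with $m$ components and let $\Omega$ be a
$\cV_2$-colored ribbon graph in its complement. Then $F_+^m$ divides
$F_{(L,\Omega)}$ in $\zx$.
\end{prop}

\begin{lemma}\label{constants}
There is an integer $N\ge0$ such that $F_+$ and $F_-$ are both associate to
$(\xi-1)^N$ in $\zx$. Moreover, $\kappa$ is a unit of $\BZ[\zeta]$.
\end{lemma}

\begin{proof}
We use the usual orthogonality computation; compare \cite{K,L}. For $x\in\rho+Y$ let
$A(x)=\sum_{w\in W}\sn(w)\,\xi^{(x|2w\rho)}$. Then $A(wx+ry)=\sn(w)A(x)$ for $y\in Y$,
so $A$ vanishes on the walls of $W_r$. Weyl's character formula gives
$A(\mu+\rho)=D_\mu A(\rho)$. Summing over the $r^\ell$ classes $x\in(\rho+Y)/rY$, we
get
\[
|W|\,A(\rho)^2\eta^2=\sum_xA(x)^2
=\sn(w_0)\sum_{w,w'\in W}\sn(ww')\sum_x\xi^{2(x|w\rho-w'\rho)},
\]
where we used $w_0\rho=-\rho$. The inner sum vanishes unless
$(Y|w\rho-w'\rho)\subset r\BZ$. By Lemma~\ref{alcove}, applied to $\lambda=0$ and
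$w'^{-1}w$, this happens only for $w=w'$. Hence
\begin{equation}\label{eta}
A(\rho)^2\,F_+F_-=A(\rho)^2\eta^2=\sn(w_0)\,r^\ell .
\end{equation}
So $F_+$ divides $r^\ell$ and is associate to a power of $\xi-1$. The identity
$w_0\rho=-\rho$ also gives $\overline{D_\mu}=D_\mu$. Therefore $F_-=\overline{F_+}$
is associate to the same power, and $\kappa^2=F_-/F_+$ is a unit of $\zx$.

By Gauss, $\BQ(\xi)$ contains a square root of whichever of $\pm r$ is congruent to
$1$ modulo $4$. A cyclotomic field of order $4r$ also contains $\sqrt{-1}$. So in
each case of the definition of $\zeta$, the number $\sn(w_0)r^\ell$ is a square in
$\BQ(\zeta)$. By \eqref{eta}, $\eta$ and $\kappa=F_-/\eta$ lie in $\BQ(\zeta)$.
Since $\kappa^2$ is a unit and $\BZ[\zeta]$ is integrally closed, $\kappa$ is a unit
of $\BZ[\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Substituting $\eta=\kappa F_+$ in the right-hand side of \eqref{tau} gives
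\[
\eta\,\tau(M,\Omega,a)=\frac{F_{(L,\Omega)}}{F_+^m}\;\kappa^{\sigma(L)+a-m}.
\]
This lies in $\BZ[\zeta]$ by Proposition~\ref{divisible} and Lemma~\ref{constants}.
\end{proof}

\subsection{Proof of Proposition~\ref{divisible}}\label{propproof}

We first construct the projector. We then describe the complex conjugate of
$F_{(L,\Omega)}$, and finally run the argument of Masbaum and Roberts.

\subsubsection{A lemma on admissible modules}

\begin{lemma}\label{divide}
Let $V$ be an admissible module and let $z\in\End_{\UA}(V)$. Suppose that $z$
multiplies every singular vector of $V\otimes_\cA\BQ(v)$ by an element of
$(v-1)^n\cA$. Then $z(V)\subset(v-1)^nV$.
\end{lemma}

\begin{proof}
Let $R$ be the localization of $\BQ[v]$ at $(v-1)$ and put $V_R=V\otimes_\cA R$.
Then $V^{\rm cl}=V_R/(v-1)V_R$ is a module over the split $\BQ$-form of $\fg$, with
the same character as $V$.

Let $S_\lambda\subset V_R$ be the $R$-module of singular vectors of weight $\lambda$.
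It is the kernel of a map between free modules over a principal ideal domain, so it
is a direct summand of $V_R$. Its rank is the multiplicity of $V_\lambda$ in
$V\otimes_\cA\BQ(v)$. Multiplicities are determined by characters, so this rank is
also the dimension of the space of singular vectors of weight $\lambda$ in
$V^{\rm cl}$. Therefore $S_\lambda$ maps onto that space.

By Weyl's complete reducibility theorem, $V^{\rm cl}$ is generated by its singular
vectors under the $F_i$. By Nakayama's lemma, $V_R$ is generated by the $S_\lambda$
under the $F_i$. Since $z$ commutes with the $F_i$, we get
$z(V_R)\subset(v-1)^nV_R$. The matrix entries of $z$ thus lie in
$\cA\cap(v-1)^nR$, which equals $(v-1)^n\cA$ because $v-1$ is monic.
\end{proof}

\subsubsection{A lemma on the projector}

\begin{lemma}\label{projector}
For every object $V$ of $\cV_2$ there is $e_V\in\End_{\cV_2}(V)$ such that
$\sum_{\mu\in I}D_\mu z_\mu$ and $\eta^2e_V$ have the same image in
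$\End_{\cV_4}(V)$.
\end{lemma}

\begin{proof}
Let $n=\ell(r-1)$ and define
\[
\chi=\sum_{w\in W}\ \prod_{i=1}^{\ell}\ \prod_{j=1}^{r-1}
\bigl(v^{-2(\rho|\alpha_i)}e^{w^{-1}\alpha_i}-v^j\bigr)\ \in\ \cA[Y]^W .
\]
By \eqref{eigen}, $z_\chi$ multiplies a singular vector of weight $\lambda\in Y_+$ by
\begin{equation}\label{value}
\chi\langle\lambda+\rho\rangle=\sum_{w\in W}\ \prod_{i=1}^{\ell}\ \prod_{j=1}^{r-1}
\bigl(v^{2(w(\lambda+\rho)-\rho\,|\,\alpha_i)}-v^j\bigr).
\end{equation}
We look at this expression at $v=1$ and at $v=\xi$.

Each product in \eqref{value} has $n$ factors, and all of them vanish at $v=1$. By
Lemma~\ref{divide}, $z_\chi$ is divisible by $(v-1)^n$ on every admissible module.
Now put $v=\xi$, and recall that $r^\ell$ is associate to $(\xi-1)^n$. It follows
that
\[
e=r^{-\ell}z_\chi
\]
preserves the specialization over $\zx$ of every admissible module. Being natural,
it preserves every direct summand as well. So $e$ defines $e_V\in\End_{\cV_2}(V)$
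for every object $V$ of $\cV_2$.

For an integer $t$, the product $\prod_{j=1}^{r-1}(\xi^{2t}-\xi^j)$ is $r$ if $r$
divides $t$, and is $0$ otherwise. So by \eqref{value} and Lemma~\ref{alcove}, $e$
acts on the color $\lambda\in I$ by $\delta_{\lambda,0}$. By \eqref{killing}, the
natural endomorphism
\[
\sum_{\mu\in I}D_\mu z_\mu-\eta^2e
\]
of the identity functor of $\cV_3$ vanishes on all colors $\lambda\in I$. Modulo
negligible morphisms, $\mathrm{id}_V$ is a sum of morphisms that factor through
these colors. By naturality the difference is negligible on $V$.
\end{proof}

\begin{rmk}
The character $\chi$ involves highest weights outside $I$. This is harmless: the
corresponding modules serve only to produce the endomorphism $e_V$, and are never
used as colors in a 3-manifold. The existence of $e$ may be viewed as a weak form of
the linkage principle over local rings \cite{APW}, which we do not use.
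\end{rmk}

\subsubsection{A lemma on mirror images}

For links the next lemma is the familiar effect of $v\mapsto v^{-1}$; see also
\cite{K}. We give a proof because the coupons of the mirror image must again be
colored in $\cV_2$.

\begin{lemma}\label{mirror}
Let $L^*$ be the mirror image of $L$. There is a $\cV_2$-colored ribbon graph
$\Omega^*$ in the complement of $L^*$ such that
$F_{(L^*,\Omega^*)}=\overline{F_{(L,\Omega)}}$.
\end{lemma}

\begin{proof}
There is a bar-linear Hopf algebra involution $\psi$ of $\Uv$ with
\[
\psi(K_i)=K_i,\qquad \psi(E_i)=v^{-d_i}F_iK_i,\qquad \psi(F_i)=v^{-d_i}E_iK_i^{-1}.
\]
To see this, use the generators $X_i=E_iK_i^{-1/2}$, $Y_i=K_i^{1/2}F_i$ and $H_i$ of
the $h$-adic quantum group, where $v=e^{h/2}$ and $K_i=v^{d_iH_i}$. Then $\psi$ is
the substitution $h\mapsto-h$, $H_i\mapsto-H_i$, $X_i\leftrightarrow Y_i$. It
preserves the defining relations. It preserves the coproduct because $X_i$ and $Y_i$
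both satisfy $\Delta(u)=u\otimes K_i^{1/2}+K_i^{-1/2}\otimes u$. The displayed
formulas show that $\psi(\UA)=\UA$.

For a module $V$ over $\cA$ or $\zx$, let $V^\psi$ be the same abelian group, with
scalars acting through the bar and the quantum group acting through $\psi$. For a
morphism $f$, let $f^\psi$ be the same map. This functor commutes with sums, tensor
products, duals and specialization. It preserves all cups and caps, since
$\psi(K_{2\rho})=K_{2\rho}$. It negates weights and exchanges highest and lowest
weight vectors. As $\AV_\lambda$ is generated by a lowest weight vector,
$(\AV_\lambda)^\psi\cong\AV_{-w_0\lambda}$. Hence the functor maps $\cV_2$ to itself.

We claim that it reverses crossings:
\begin{equation}\label{reverse}
c_{V'^\psi,V^\psi}\circ(c_{V,V'})^\psi=\mathrm{id}.
\end{equation}
By naturality and specialization it is enough to check this for admissible modules.
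We may then extend scalars to $\BQ(v)$ and assume that $V$ and $V'$ are simple. Let
$x\in V$ be a highest weight vector, of weight $\nu$, and let $y\in V'$ be a lowest
weight vector, of weight $\nu'$. The vector $x\otimes y$ generates $V\otimes V'$:
the $F_i$ produce $V\otimes y$, and the $E_i$ then produce the rest. By
\eqref{braiding}, $c_{V,V'}(x\otimes y)=v^{(\nu|\nu')}y\otimes x$, and in the twisted
modules this scalar reads $v^{-(\nu|\nu')}$. In those modules $y$ is a highest weight
vector of weight $-\nu'$ and $x$ has weight $-\nu$. So \eqref{braiding} also gives
$c_{V'^\psi,V^\psi}(y\otimes x)=v^{(\nu|\nu')}x\otimes y$. Thus the left-hand side of
\eqref{reverse} fixes a generator, and the claim follows.

Now take a blackboard-framed diagram of $L\cup\Omega$. Switch all its crossings and
apply $\psi$ to the colors of the bands, annuli and coupons of $\Omega$. Call the
result $L^*\cup\Omega^*$. Applying the functor to the composite that computes
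$J(L(\mu)\cup\Omega)$ gives
\[
\overline{J\bigl(L(\mu)\cup\Omega\bigr)}=J\bigl(L^*(-w_0\mu)\cup\Omega^*\bigr).
\]
In particular $\overline{D_\lambda}=D_{-w_0\lambda}$ for $\lambda\in I$. Since $-w_0$
permutes $I$, summing over $\mu\in I^m$ proves the lemma.
\end{proof}

\subsubsection{End of the proof}

We follow \cite{MR}. Let $M$ be the result of surgery on $L$ and write
$F=F_{(L,\Omega)}$. The split union of $L\cup\Omega$ and $L^*\cup\Omega^*$ presents
$M\#(-M)$ with a $\cV_2$-colored ribbon graph in it. Its surgery link has $2m$
components and signature $0$. By Lemma~\ref{mirror} and the multiplicativity of $J$,
the right-hand side of \eqref{tau} for this presentation, with weight $0$, is
$F\overline F\,\eta^{-2m}$.

Choose a Heegaard splitting of $M$, of genus $g$. The complement $M^\circ$ of an open
ball in $M$ is then built from one 0-handle, $g$ 1-handles and $g$ 2-handles. So is
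the 4-manifold $M^\circ\times[0,1]$, whose boundary is $M\#(-M)$. On the boundary,
attaching the 1-handles has the same effect as surgery on a 0-framed unlink
\cite[Section~5.4]{GS}. Hence $M\#(-M)$ is also obtained by surgery on a link
$L'\cup L''$, where $L'$ and $L''$ each have $g$ components and $L'$ is a 0-framed
unlink. Let $\Omega'$ be the ribbon graph in this presentation. By the invariance of
\eqref{tau},
\begin{equation}\label{compare}
F\overline F\,\eta^{-2m}=F_{(L'\cup L'',\Omega')}\,\eta^{-2g}\,\kappa^{\sigma(L'\cup L'')}.
\end{equation}

The components of $L'$ bound disjoint disks. After an isotopy, these disks miss the
coupons and are transverse to the strands of $L''\cup\Omega'$. Fix a coloring
$\nu\in I^g$ of $L''$. The strands through one disk represent an object $V$ of
$\cV_2$, and the weighted sum over the colors of its boundary circle acts on $V$ by
$\sum_{\mu\in I} D_\mu z_\mu$. By Lemma~\ref{projector} we may erase the circle,
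insert a coupon colored by $e_V$, and multiply by $\eta^2$. Doing this for all $g$
disks gives a $\cV_2$-colored ribbon graph $\Gamma_\nu$ in $S^3$, and
\[
F_{(L'\cup L'',\Omega')}=\eta^{2g}\sum_{\nu\in I^g}D_{\nu_1}\cdots D_{\nu_g}\,J(\Gamma_\nu)
\ \in\ \eta^{2g}\,\zx .
\]

Since $\kappa$ is a unit, \eqref{compare} now shows that $F\overline F/(F_+F_-)^m$ is
an algebraic integer. It lies in $\BQ(\xi)$, hence in $\zx$. By
Lemma~\ref{constants}, $(\xi-1)^{2mN}$ divides $F\overline F$. The prime $(\xi-1)$ is
self-conjugate, so it divides $F$ and $\overline F$ to the same order. Therefore
$(\xi-1)^{mN}$, which is associate to $F_+^m$, divides $F$. This proves
Proposition~\ref{divisible}. \qed

\begin{rmk}
By Weyl's denominator formula, $A(\rho)$ is a product of $(\dim\fg-\ell)/2$ factors
$\xi^{t}-\xi^{-t}$. They are nonzero by \eqref{eta}, so each is associate to $\xi-1$.
Then \eqref{eta} gives $N=(r\ell-\dim\fg)/2$. Thus Proposition~\ref{divisible}
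recovers the divisibility statement of \cite[Proposition~5.1]{CL} with the same
exponent.
\end{rmk}

\end{document}
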